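# Wiener's approximation theorem for operators below the trace class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werner, and Fulsche and Galke for general abelian phase spaces, proved that the phase-space translates of a family of trace class operators span a dense subspace of the trace class exactly when the Fourier–Weyl transforms have no common zero. We extend this theorem to the Schatten classes $\mathcal T^p$, $0<p\le1$, on every abelian phase space. Our localization hypothesis is vacuous at $p=1$, and its exponent is optimal for every $p<1$. In fact, for each $q\in(0,1]$ there is a pure state with zero-free transform whose translates are total in $\mathcal T^p$ exactly when $p\ge q$. We also prove the coorbit version of the theorem for arbitrary nuclear operators, and show that every second countable phase space has a pure state that generates all these spaces.

## 1. Introduction

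A *phase space* is a locally compact abelian group $\Xi$ with a separately continuous multiplier $m$ such that $\sigma(x,y)=m(x,y)/m(y,x)$ induces a topological isomorphism $\Xi\to\widehat\Xi$. No countability is assumed. Let $U$ be the strongly continuous irreducible representation on a Hilbert space $\mathcal H$ with $U_xU_y=m(x,y)U_{x+y}$. Write $\mathcal T^p$ for the Schatten classes, and put
$$\alpha_x(A)=U_xAU_x^*,\qquad \mathcal FA(\xi)=\operatorname{tr}(AU_\xi^*),\qquad(\varphi\otimes\psi)f=\langle f,\psi\rangle\varphi .$$

For a family $\mathcal R$ of operators, let $Z(\mathcal R)$ be the set of common zeros of the functions $\mathcal FA$, $A\in\mathcal R$. Let $M_p(\mathcal R)$ be the closed span in $\mathcal T^p$ of all $\alpha_x(A)$ with $x\in\Xi$ and $A\in\mathcal R$. Call $\mathcal R$ *$p$-regular* if $M_p(\mathcal R)=\mathcal T^p$. This property becomes stronger as $p$ decreases.

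### Previous results

Werner [W] proved on $\mathbb R^{2d}$ that a trace class operator is 1-regular if and only if its transform has no zero. Kiukas, Lahti, Schultz and Werner [KLSW] reduced $p$-regularity of trace class operators, for $p\ge1$, to the corresponding problem for functions. They also constructed 1-regular operators on $G\times\widehat G$ when $G$ is a finite product of copies of $\mathbb R$, $\mathbb Z$, $\mathbb T$ and finite groups.

Fulsche and Galke [FG, §§6–7] proved the following for general phase spaces.

* Suppose that $U$ is square integrable and $m(x,y)=m(-x,-y)$. Then $\mathcal R\subset\mathcal T^1$ is 1-regular if and only if $Z(\mathcal R)=\emptyset$.
* Suppose also that $U$ is integrable. Then the same criterion holds in the space $\mathcal N(\mathrm{Co}_s)$ of nuclear operators on the coorbit space $\mathrm{Co}_s$, $1<s<\infty$, provided $\mathcal R\subset\mathrm{Co}_1\widehat\otimes_\pi\mathrm{Co}_1$.

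Further Tauberian theorems appear in [LS, FLW], and nonabelian versions in [H]. All of these concern Banach spaces. For $p<1$, mapping properties of localization operators are known [C], but I know of no approximation theorem. The usual tools, Hahn–Banach and Bochner integration, are unavailable in $\mathcal T^p$.

### New results

Section 2 constructs a well localized window $h\in\mathcal H$. It is a smooth bump for $L^2(\mathbb R^d)$ and $\delta_0$ for $\ell^2(\mathbb Z)$. For $0<r\le2$ and $0<p\le1$ put
$$\mathrm{Co}_r=\{\varphi\in\mathcal H:\ x\mapsto\langle\varphi,U_xh\rangle\text{ is in }L^r(\Xi)\},$$
$$\mathcal W^p=\operatorname{span}\{A\ge0\text{ bounded}:\ x\mapsto\langle AU_xh,U_xh\rangle\text{ is in }L^p(\Xi)\}.$$
In the two examples, $\mathrm{Co}_r$ is the modulation space $M^r(\mathbb R^d)$ and $\ell^r(\mathbb Z)$, respectively. A pure state $\varphi\otimes\varphi$ lies in $\mathcal W^p$ if and only if $\varphi\in\mathrm{Co}_{2p}$. We will see that $\mathcal W^p\subset\mathcal T^p$ and $\mathcal W^1=\mathcal T^1$.

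**Theorem A.** *Let $\Xi$ be any phase space.*

1. *Let $0<p\le1$ and $\mathcal R\subset\mathcal W^p$. Then $\mathcal R$ is $p$-regular if and only if $Z(\mathcal R)=\emptyset$.*
2. *Let $1<s<\infty$ and let $\mathcal R\subset\mathcal N(\mathrm{Co}_s)$ be arbitrary. The translates of $\mathcal R$ span a dense subspace of $\mathcal N(\mathrm{Co}_s)$ if and only if $Z(\mathcal R)=\emptyset$.*

**Theorem B.** *Let $0<q\le1$.*

1. *On $\Xi=\mathbb Z\times\mathbb T$ there is $\varphi\in\ell^{2q}(\mathbb Z)$ such that $\mathcal F(\varphi\otimes\varphi)$ has no zero and $\varphi\otimes\varphi$ is $p$-regular exactly for $p\ge q$. For $p<q$, the space $M_p(\varphi\otimes\varphi)$ contains no nonzero band matrix.*
2. *On $\Xi=\mathbb R^{2d}$, $d\ge1$, there is $A\in\mathcal W^q\cap\bigcap_{p>0}\mathcal T^p$ such that $\mathcal FA$ has no zero and $A$ is $p$-regular exactly for $p\ge q$.*

Thus $\mathcal W^p$ in Theorem A cannot be replaced by $\mathcal W^q\cap\mathcal T^p$ for any $q\in(p,1]$. In particular, the unrestricted Wiener theorem is false in every $\mathcal T^p$ with $p<1$. We do not claim that each individual $p$-regular operator lies in $\mathcal W^p$.

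**Theorem C.** *A single 1-regular operator exists if and only if $\Xi$ is second countable. In that case there is $\varphi\in\bigcap_{0<r\le2}\mathrm{Co}_r$ with $\langle U_x\varphi,\varphi\rangle\ne0$ for all $x\in\Xi$. The translates of $\varphi\otimes\varphi$ are total in every $\mathcal T^p$, $0<p<\infty$, and in every $\mathcal N(\mathrm{Co}_s)$, $1<s<\infty$.*

Along the way we show that $U$ is always integrable and square integrable, which answers Questions 1 and 2 of [FG].

We use throughout that $\|A+B\|_p^p\le\|A\|_p^p+\|B\|_p^p$ for $p\le1$, and that singular values satisfy $s_{i+j-1}(A+B)\le s_i(A)+s_j(B)$.

## 2. A model for the representation

This section uses classical structure theory of Heisenberg groups; compare [DV, PSV].

First, $U$ exists. The group $E=S^1\times\Xi$ with product $(s,x)(t,y)=(st\,m(x,y),x+y)$ is locally compact, and its multiplication is separately continuous. By Ellis's theorem [E] it is a topological group. The summand of $C^*(E)$ belonging to the identity character of the central circle is nonzero, and any irreducible representation of this summand gives $U$. For uniqueness see [FG, Theorem 2.1].

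**Proposition 2.1.** *There are a decomposition $\Xi=V\times\Xi_0$ with $V\cong\mathbb R^{2d}$, $d\geq 0$, a compact open subgroup $L\subset\Xi_0$, and a closed subspace $\mathcal H_0\cong L^2(\mathbb R^d)$ of $\mathcal H$, such that:*

1. *$\sigma(V,\Xi_0)=1$, and $L$ is its own annihilator in $\Xi_0$.*
2. *On $\mathcal H_0$, each $U_l$ with $l\in L$ is a scalar, and the $U_v$ with $v\in V$ are the usual time-frequency shifts up to unimodular factors.*
3. *$\mathcal H=\bigoplus_{y\in D}U_y\mathcal H_0$, where $D\ni0$ is a set of representatives of $\Xi_0/L$.*

*Proof.* By the structure theorem, $\Xi=V\times\Xi_1$, where $V$ is a vector group and $\Xi_1$ has a compact open subgroup. On $V$ we have $\sigma=e^{2\pi i\omega}$ with $\omega$ bilinear and alternating.

Let $v$ lie in the radical of $\omega$. The characters $\sigma(tv,\cdot)$, $t\in\mathbb R$, form a connected subgroup of $\widehat{\Xi_1}$, so they lie in a compact open subgroup of $\widehat{\Xi_1}$. Hence $\mathbb Rv$ is relatively compact, and $v=0$. Thus $\omega$ is symplectic.

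For each $x\in\Xi$ there is therefore a unique $Px\in V$ with $\sigma(Px,\cdot)=\sigma(x,\cdot)$ on $V$. The map $P$ is a continuous projection. Put $\Xi_0=\ker P\cong\Xi_1$. Then $\Xi=V\times\Xi_0$, and $\sigma$ restricts to a self-duality of $\Xi_0$.

Let $G$ be a compact open subgroup of $\Xi_0$. Then $G_0=G\cap G^\perp$ is compact, open and isotropic, and it has finite index in $G_0^\perp$. Choose a maximal isotropic subgroup $L\supset G_0$. If $y\in L^\perp$, then $L+\mathbb Zy$ is isotropic. Hence $L^\perp=L$.

The subgroup $S^1\times L$ of $E$ is compact and abelian, so the $U_l$ have a nonzero joint eigenspace $\mathcal H_0$. It is $V$-invariant. On $U_y\mathcal H_0$ the eigenvalue of $U_l$ is multiplied by $\sigma(l,y)$, so these spaces are mutually orthogonal for $y\in D$.

If $0\ne\mathcal H_1\subset\mathcal H_0$ is closed and $V$-invariant, then $\bigoplus_yU_y\mathcal H_1$ is $U$-invariant and so equals $\mathcal H$. This proves (3) and shows that $V$ acts irreducibly on $\mathcal H_0$. The Stone–von Neumann theorem gives (2). ∎

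Let $\mathcal S$ be the algebraic sum of the spaces $U_y\mathcal S(\mathbb R^d)$, $y\in D$. It is dense and $U$-invariant. For $a,b\in\mathcal S$, the coefficient $\langle U_xa,b\rangle$ decays rapidly along $V$ and vanishes outside finitely many cosets of $V\times L$. **Hence $U$ is integrable and square integrable.** We normalize Haar measure so that the orthogonality relations [FG, Theorem 2.2] read
$$\int_\Xi\langle U_xa,\psi\rangle\langle\varphi,U_xb\rangle\,dx=\langle a,b\rangle\langle\varphi,\psi\rangle.\tag{1}$$

Choose $h\in C_c^\infty(\mathbb R^d)\subset\mathcal H_0$, supported in $[0,1]^d$, with $\sum_{k\in\mathbb Z^d}|h(t-k/2)|^2=2^{-d}$. Put
$$\Lambda=(\tfrac12\mathbb Z)^{2d}\times D,\qquad\Omega=[0,\tfrac12)^{2d}\times L,\qquad e_\lambda=U_\lambda h.$$
By Parseval's formula for Fourier series, $(e_\lambda)_{\lambda\in\Lambda}$ is a Parseval frame of $\mathcal H$. The *cells* $\lambda+\Omega$ partition $\Xi$.

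## 3. Proof of Theorem A

### Localization

**Lemma 3.1.** *Let $T$ be a bounded operator from $\mathcal H$ to a Hilbert space, and let $0<r\le2$. The following are equivalent:*

1. *$x\mapsto\|TU_xh\|$ is in $L^r(\Xi)$.*
2. *$(\|Te_\lambda\|)_\lambda\in\ell^r$.*
3. *$(\sup_{x\in K}\|TU_{\lambda+x}a\|)_\lambda\in\ell^r$ for every $a\in\mathcal S$ and every compact $K\subset\Xi$.*

*Proof.* Clearly (3) implies (1) and (2).

Either of (1) and (2) gives a point $x_0$ such that $t_\lambda=\|TU_{x_0+\lambda}h\|$ is in $\ell^r$. For (1) this follows from Tonelli's theorem, since a continuous $L^r$ function vanishes on all but countably many cells. Expanding in the Parseval frame $(U_{x_0}e_\lambda)$ gives
$$\sup_{x\in K}\|TU_{\lambda+x}a\|\le\sum_{\lambda'}k(\lambda-\lambda')t_{\lambda'},\qquad k(z)=\sup_{x\in K}|\langle U_{z+x-x_0}a,h\rangle|.$$
The function $k$ is $L$-invariant and belongs to $\ell^{\min(r,1)}$ of the discrete group $(\frac12\mathbb Z)^{2d}\times\Xi_0/L$. Young's inequality gives (3). ∎

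We give $\mathrm{Co}_r$ the quasi-norm $\|\varphi\|_{\mathrm{Co}_r}=\|(\langle\varphi,e_\lambda\rangle)\|_{\ell^r}$. Taking $T=A^{1/2}$ in the lemma shows that $\mathcal W^p$ is spanned by the positive $A$ with $\sum_\lambda\langle Ae_\lambda,e_\lambda\rangle^p<\infty$. In particular $\mathcal W^1=\mathcal T^1$. Moreover,
$$\sum_j\|\varphi_j\|_{\mathrm{Co}_{2p}}^p\|\psi_j\|_{\mathrm{Co}_{2p}}^p<\infty\quad\Longrightarrow\quad\sum_j\varphi_j\otimes\psi_j\in\mathcal W^p.\tag{2}$$
To see this, rescale so that $\varphi_j$ and $\psi_j$ have equal quasi-norms, polarize, and use subadditivity of $t\mapsto t^p$.

### A Wiener theorem for functions

Put $\hat f(\xi)=\int f(x)\sigma(x,\xi)\,dx$ and $\alpha_xf=f(\cdot-x)$. Let $\mathcal A_p\subset L^1(\Xi)$ be the amalgam space defined by
$$\|f\|_{\mathcal A_p}^p=\sum_\lambda\Big(\int_{\lambda+\Omega}|f|\Big)^p<\infty.$$
A translate of a cell, or a sum of two cells, meets at most $4^d$ cells. Hence translations are uniformly bounded on $\mathcal A_p$. Also, after rescaling the quasi-norm, $\mathcal A_p$ is a commutative $p$-Banach algebra under convolution. The space $C_c(\Xi)$ is dense in it. On functions supported in a fixed compact set, the quasi-norm is equivalent to the $L^1$ norm.

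We use Żelazko's theorem [Ż]: in a commutative unital complex $p$-Banach algebra, every proper ideal is annihilated by a continuous character.

**Lemma 3.2.** *Let $I\subset\mathcal A_p$ be a closed translation-invariant subspace whose Fourier transforms have no common zero. Then $I=\mathcal A_p$.*

*Proof.* Let $f\in I$, and let $k$ be a probability density supported in a compact set $K$. Then $k*f$ is the $L^1$ limit of a sequence of convex combinations of the $\alpha_xf$, $x\in K$. Their $L^1$ norms on the cells are dominated by one $\ell^p$ sequence, so they converge in $\mathcal A_p$. By linearity and density, $I$ is an ideal.

Let $\chi$ be a nonzero continuous character of $\mathcal A_p$, and choose $k\in C_c$ with $\chi(k)=1$. The function $x\mapsto\chi(\alpha_xk)$ is bounded, continuous and multiplicative. Hence it equals $\sigma(\cdot,\xi)$ for some $\xi$. For $f\in C_c$, the formula $f*k=\int f(x)\alpha_xk\,dx$ holds in $L^1$ of a compact set. This gives $\chi(f)=\hat f(\xi)$, which extends to all $f\in\mathcal A_p$ by density.

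Now consider $f=\alpha_y(f_1\otimes\gamma1_L)$, where $y\in D$, $\gamma\in\widehat L$, and $f_1\in\mathcal S(V)$ has compactly supported Fourier transform. Such functions span a dense subspace of $\mathcal A_p$. Each satisfies $u*f=f$ for a suitable $u=u_1\otimes\gamma1_L$ with $u_1\in\mathcal S(V)$.

In the unitization of $\mathcal A_p$, the ideal $\{k:k*f\in I\}$ contains both $I$ and $1-u$. No continuous character annihilates both. So this ideal contains $1$, and $f\in I$. ∎

### Convolution in $\mathcal T^p$

For $A\in\mathcal T^1$, $f\in L^1$ and $a,b\in\mathcal S$, put
$$f*A=\int f(x)\alpha_x(A)\,dx\in\mathcal T^1,\qquad A_{a,b}(x)=\langle AU_xa,U_xb\rangle.$$
By (1), $\|A_{a,b}\|_{L^1}\le\|A\|_1\|a\|\|b\|$. The commutation relations give $\mathcal F(\alpha_xA)=\sigma(x,\cdot)\mathcal FA$. We also have
$$\mathcal F(f*A)=\hat f\,\mathcal FA,\qquad\widehat{A_{a,b}}(\xi)=\langle U_\xi a,b\rangle\,\mathcal FA(\xi).\tag{3}$$
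For the second formula it suffices to take $A=\varphi\otimes\psi$ and apply (1), using $\sigma(x,\xi)\langle U_xa,\psi\rangle=\langle U_xU_\xi a,U_\xi\psi\rangle$.

By irreducibility, $\mathcal F$ is injective on $\mathcal T^1$. Hence
$$A_{a,b}*B=B_{a,b}*A\qquad(A,B\in\mathcal T^1).\tag{4}$$
This is Werner's associativity identity [W], written without a parity operator.

**Lemma 3.3.** *Let $A\in\mathcal W^p$. Then $A\in\mathcal T^p$, and:*

1. *$f\mapsto f*A$ maps $\mathcal A_p$ continuously into $M_p(A)$;*
2. *$A$ lies in the $\mathcal T^p$-closure of $\mathcal A_p*A$;*
3. *$A_{a,b}\in\mathcal A_p$ for all $a,b\in\mathcal S$.*

*Proof.* Write $A$ as a linear combination of positive operators $A_1,\dots,A_n$ as in the definition of $\mathcal W^p$. Assertion (3) follows from Lemma 3.1 and
$$|(A_i)_{a,b}(x)|\le\|A_i^{1/2}U_xa\|\,\|A_i^{1/2}U_xb\|.$$

Let $K\supset\Omega$ be a compact neighbourhood of $0$. By Lemma 3.1, the sequence $w_\lambda=\max_i\sup_{x\in K}\langle\alpha_x(A_i)e_\lambda,e_\lambda\rangle$ is in $\ell^p$. The set
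$$\mathcal C=\{B\ge0:\ \langle Be_\lambda,e_\lambda\rangle\le w_\lambda\text{ for all }\lambda\}$$
is convex and closed in $\mathcal T^1$. Each $B\in\mathcal C$ can be written as
$$B=\sum_\lambda B^{1/2}e_\lambda\otimes B^{1/2}e_\lambda,$$
where the term indexed by $\lambda$ has rank at most one and norm at most $w_\lambda$. Thus $\|B\|_p\le\|w\|_{\ell^p}$, and in particular $A\in\mathcal T^p$.

Let $B,B'\in\mathcal C$, and let $F\subset\Lambda$ have $N$ elements. Estimate the first $2N$ singular values of $B-B'$ by Hölder's inequality, and the others by discarding the terms indexed by $F$. This gives
$$\|B-B'\|_p^p\le(2N)^{1-p}\|B-B'\|_1^p+2\sum_{\lambda\notin F}w_\lambda^p.$$
So on $\mathcal C$, convergence in $\mathcal T^1$ implies convergence in $\mathcal T^p$.

Let $f$ be a probability density supported in $K$. The tuple $(f*A_i)_i$ is a trace norm limit of convex combinations of the tuples $(\alpha_xA_i)_i$, $x\in K$. All components lie in $\mathcal C$, so the convergence holds in $\mathcal T^p$. Hence $f*A\in M_p(A)$, with $\|f*A\|_p$ bounded independently of $f$.

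For general $f\in\mathcal A_p$, split $f$ into its restrictions to the cells, split each restriction into four nonnegative parts, and translate. The $p$-triangle inequality gives (1).

Finally, as the support of a probability density $f$ shrinks to $0$, we have $f*A_i\to A_i$ in $\mathcal T^1$, and hence in $\mathcal T^p$. This gives (2). ∎

### Conclusion of the proof

In both parts of Theorem A, $A\mapsto\mathcal FA(\xi)$ is a nonzero continuous functional with translation-invariant kernel. So the condition $Z(\mathcal R)=\emptyset$ is necessary. Assume now that it holds.

*Part 1.* Fix $B=c\otimes c'$ with $c,c'\in\mathcal S$. By (2), $B\in\mathcal W^p$. By Lemma 3.3,
$$I=\{f\in\mathcal A_p:\ f*B\in M_p(\mathcal R)\}$$
is a closed translation-invariant subspace. By (4) and Lemma 3.3, it contains $A_{a,b}$ for all $A\in\mathcal R$ and $a,b\in\mathcal S$.

Given $\xi$, choose $A\in\mathcal R$ with $\mathcal FA(\xi)\ne0$, and take $a=h$, $b=U_\xi h$. Then $\widehat{A_{a,b}}(\xi)\ne0$ by (3). Lemma 3.2 gives $I=\mathcal A_p$, and Lemma 3.3(2) gives $B\in M_p(\mathcal R)$. These operators $B$ span a dense subspace of $\mathcal T^p$.

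*Part 2.* Let $s'$ be the conjugate exponent. We use the following standard facts for integrable representations, recalled in [FG, §7].

* The dual of $\mathrm{Co}_s$ is $\mathrm{Co}_{s'}$, and $\mathcal N(\mathrm{Co}_s)=\mathrm{Co}_s\widehat\otimes_\pi\mathrm{Co}_{s'}$, with continuous trace.
* $U$ acts isometrically and strongly continuously on $\mathrm{Co}_s$ and $\mathrm{Co}_{s'}$.
* For $0\ne a\in\mathrm{Co}_1$, the $L^s$ norm of $x\mapsto\langle\varphi,U_xa\rangle$ is an equivalent norm on $\mathrm{Co}_s$, and likewise for $s'$.

By Hahn–Banach, $\mathcal S$ is dense in both coorbit spaces. So the algebraic tensor product $\mathcal S\otimes\mathcal S$ is dense in $\mathcal N(\mathrm{Co}_s)$.

By Hölder's inequality, $A\mapsto A_{a,b}$ is bounded from $\mathcal N(\mathrm{Co}_s)$ to $L^1=\mathcal A_1$. The convolution $f*A$ is a Bochner integral in $\mathcal N(\mathrm{Co}_s)$. Thus the three assertions of Lemma 3.3 hold in this space, with $p=1$, for every nuclear $A$.

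For $B\in\mathcal S\otimes\mathcal S$, formulas (3) and (4) extend by continuity from $A\in\mathcal S\otimes\mathcal S$ to all nuclear $A$. The proof of Part 1 now applies unchanged. ∎

## 4. An inequality for finitely supported measures

The obstruction behind Theorem B is an inequality that bounds the low Fourier coefficients of a measure by its high ones. It holds uniformly over all finitely supported measures, although it fails for Haar measure.

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$, and let $|\theta|$ denote the distance to $0$ in $\mathbb T$. For a complex measure $\mu$ on $\mathbb T$, put $\hat\mu(k)=\int e(k\theta)\,d\mu(\theta)$, and write $\|\mu\|$ for its total variation. If $\mu$ is finitely supported, $\|\mu\|_{\ell^p}$ is the $\ell^p$ quasi-norm of its masses. Set
$$K_n=2^{n^2},\qquad Q_n=2^{3^n}.$$
Then $K_n/K_{n-1}$, $\log Q_n$ and $C^n$, for any fixed $C>0$, are all $K_n^{o(1)}$. Also $Q_{n-1}^2/Q_n=1/Q_{n-1}$ decays faster than every power of $K_n$.

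For $I\subset\{0,\dots,Q_n-1\}$ with $|I|=K_n$, let
$$\Phi_I=\big(K_n^{-1/2}e(kj/Q_n)\big)_{k\in I,\ j\in\mathbb Z/Q_n\mathbb Z}.$$
Call $I$ *good* if $\|\Phi_Iu\|^2\ge\frac12\|u\|^2$ for every vector $u$ with at most $cK_n/\log^4Q_n$ nonzero entries.

We use the restricted isometry theorem for random Fourier matrices of Candès–Tao and Rudelson–Vershynin, in the form [FR, Theorem 12.31]. It gives an absolute constant $c>0$ such that $K_n$ independent uniformly chosen rows satisfy this inequality with probability tending to $1$ as $n\to\infty$.

Fix a smooth function $\chi$ on $\mathbb R$ that is positive on $(0,1)$ and zero elsewhere. Let $w_n(k)$ be the positive multiple of $\chi(k/Q_n)$ with $\sum_kw_n(k)^2=Q_n$. Then $w_n\le C_0$ for a constant $C_0$. Given good sets $I_n,J_n$ for $n\ge n_0$, define
$$X_n(\mu)=K_n^{-1}\big(w_n(k)w_n(l)\hat\mu(k-l)\big)_{k\in I_n,\ l\in J_n}.$$

**Proposition 4.1.** *Let $0<p<1$, $\gamma<1/p-1$, $k\in\mathbb Z$ and $n_1\ge n_0$. There is $C$ such that every finitely supported measure $\mu$ on $\mathbb T$ satisfies*
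$$|\hat\mu(k)|\le C\sup_{n\ge n_1}K_n^{-\gamma}\|X_n(\mu)\|_p.$$

*Proof.* All constants, and all thresholds for "large $n$", are independent of $\mu$.

*Localized vectors.* At level $n$ write $Q=Q_n$, and define $b_\theta\in\ell^2(\mathbb Z/Q\mathbb Z)$ by
$$b_\theta(j)=Q^{-1}\sum_lw_n(l)\,e\big(l(\theta-j/Q)\big).$$
Parseval's formula and Poisson summation give, for every $M$,
$$\|b_\theta\|=1,\qquad|b_\theta(j)|\le C_M(1+Q|\theta-j/Q|)^{-M}.\tag{5}$$
By Fourier inversion, $\Phi_Ib_\theta=K_n^{-1/2}(w_n(l)e(l\theta))_{l\in I}$, which has norm at most $C_0$. Thus for every measure $\rho$,
$$X_n(\rho)=\int\Phi_{I_n}b_\theta\otimes\Phi_{J_n}b_\theta\,d\rho(\theta),\qquad\|X_n(\rho)\|_1\le C_0^2\|\rho\|.\tag{6}$$

*The recursion.* Put $\beta=1/p-1$, and fix $\eta\in(0,1/3)$ with $(1-3\eta)\beta>\gamma$. Let
$$N_n=\lceil K_n^{1-2\eta}\rceil,\qquad \varepsilon_n=N_n^{-\beta},$$
and let $W_n$ be the power of two in $[K_n^\eta,2K_n^\eta)$. For large $n$, $W_n$ divides $Q_n$, and $N_nW_n\le cK_n/\log^4Q_n$. Define
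$$E_n=\inf\big\{\varepsilon_n\|\nu\|_{\ell^p}+\|\rho\|:\ \nu\text{ finitely supported},\ \hat\mu=\hat\nu+\hat\rho\text{ on }[-Q_n,Q_n]\big\}.$$
We claim that there is $C_1\ge1$ such that, for large $n$,
$$E_{n-1}\le C_1E_n+C_1\varepsilon_{n-1}W_n^\beta\|X_n(\mu)\|_p.\tag{7}$$

Take a pair $(\nu,\rho)$ admissible for $E_n$, with cost $t$. Move all but the $N_n$ largest atoms of $\nu$ into $\rho$. The moved atoms have total variation at most $N_n^{-\beta}\|\nu\|_{\ell^p}$. So we may assume that $\nu$ has at most $N_n$ atoms and that
$$\|\rho\|\le t,\qquad\|\nu\|\le t/\varepsilon_n.$$

*Step 1: invert the sampling.* Let $\tilde b_\theta$ be the restriction of $b_\theta$ to the indices $j$ with $|\theta-j/Q|<W_n/(2Q)$. Applying (5) with a sufficiently large fixed $M$ gives $\|b_\theta-\tilde b_\theta\|_{\ell^1}\le\varepsilon_n$ for large $n$. Put
$$Y=\int\tilde b_\theta\otimes\tilde b_\theta\,d\nu(\theta).$$
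The columns of $\Phi_{I_n}$ and $\Phi_{J_n}$ are unit vectors, and $X_n(\mu)=X_n(\nu)+X_n(\rho)$. Hence (6) gives
$$\|\Phi_{I_n}Y\Phi_{J_n}^*-X_n(\mu)\|_1\le C\varepsilon_n\|\nu\|+C_0^2\|\rho\|\le Ct.$$
The matrix $Y$ is supported on $\Sigma\times\Sigma$ for a set $\Sigma$ with $|\Sigma|\le N_nW_n$. On $\ell^2(\Sigma)$, both $\Phi_{I_n}$ and $\Phi_{J_n}$ have left inverses of norm at most $\sqrt2$. Therefore
$$Y=Y_1+Y_2,\qquad\|Y_1\|_p\le2\|X_n(\mu)\|_p,\qquad\|Y_2\|_1\le Ct.$$

*Step 2: take the diagonal.* The entry $Y_{jj'}$ vanishes unless $j$ and $j'$ have cyclic distance less than $W_n$. With the unitary matrix $\Delta=\operatorname{diag}(e(j/W_n))$, this gives
$$\operatorname{diag}Y=W_n^{-1}\sum_{i=0}^{W_n-1}\Delta^iY\Delta^{-i}.$$
Apply the same average to $Y_1$ and $Y_2$. We obtain
$$\operatorname{diag}Y=Y_1'+Y_2',\qquad\|Y_1'\|_p\le W_n^\beta\|Y_1\|_p,\qquad\|Y_2'\|_1\le Ct.$$
The $i$-th largest of the numbers $|Y_{jj}|$ is at most $s_{\lceil i/2\rceil}(Y_1')+s_{\lceil i/2\rceil}(Y_2')$. Splitting each entry accordingly, we can write
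$$\tilde\nu:=\sum_jY_{jj}\delta_{j/Q}=\nu'+\rho_1,\qquad\|\nu'\|_{\ell^p}\le CW_n^\beta\|X_n(\mu)\|_p,\qquad\|\rho_1\|\le Ct.$$

*Step 3: compare low frequencies.* Let
$$\nu^\flat=\sum_j\Big(\int|b_\theta(j)|^2d\nu(\theta)\Big)\delta_{j/Q}.$$
Then $\|\nu^\flat-\tilde\nu\|\le\varepsilon_n^2\|\nu\|\le t$. By (5),
$$|\hat\nu(l)-\widehat{\nu^\flat}(l)|\le2\pi|l|\int\sum_j|b_\theta(j)|^2|\theta-j/Q|\,d|\nu|(\theta)\le C|l|\,\|\nu\|/Q.$$
Let $\rho_2$ be the trigonometric polynomial, viewed as a measure, with $\hat\rho_2=\hat\nu-\widehat{\nu^\flat}$ on $[-Q_{n-1},Q_{n-1}]$ and $\hat\rho_2=0$ elsewhere. For large $n$,
$$\|\rho_2\|\le CQ_{n-1}^2Q_n^{-1}\,t/\varepsilon_n\le t.$$
The pair $\big(\nu',\ \rho+\rho_1+\rho_2+\nu^\flat-\tilde\nu\big)$ is admissible for $E_{n-1}$. Taking the infimum over $t$ proves (7).

*Iteration.* Since $\mu$ is finitely supported, $E_n\le\varepsilon_n\|\mu\|_{\ell^p}$. Hence $C_1^nE_n\to0$. Enlarge $n_1$ so that $|k|\le Q_{n_1}$ and (7) holds for $n>n_1$. Iterating (7) gives
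$$\varepsilon_{n_1}|\hat\mu(k)|\le E_{n_1}\le\sum_{n>n_1}C_1^n\varepsilon_{n-1}W_n^\beta\|X_n(\mu)\|_p.$$
Finally,
$$C_1^n\varepsilon_{n-1}W_n^\beta K_n^\gamma=K_n^{\gamma-(1-3\eta)\beta+o(1)}$$
is summable in $n$. ∎

## 5. Proof of Theorem B

A set of integers is *Sidon* if its nonzero differences are distinct. We place good sets inside a perfect difference set. The device of completing a Sidon set by adding distant pairs is standard; compare [CN].

**Lemma 5.1.** *For some $n_0\ge1$ there is $S\subset\mathbb Z$ such that:*

* *every nonzero integer is a difference of two elements of $S$ in exactly one way;*
* *$S$ is the disjoint union of $\{0\}$, good sets $I_n,J_n$, and two-point sets $P_n$, for $n\ge n_0$.*

*Proof.* Take $n_0$ large and start with $\{0\}$. Before stage $n$ we have a Sidon set with at most $K_n$ elements.

Add $2K_n$ independent uniform points of $\{0,\dots,Q_n-1\}$, half for $I_n$ and half for $J_n$. A repeated point or a repeated difference yields a relation $a+b=a'+b'$ in which some new point has nonzero net coefficient. There are at most $(3K_n)^4$ such relations, each of probability at most $1/Q_n$. So with positive probability the points are distinct, the enlarged set is Sidon, and $I_n,J_n$ are good. Fix such a choice.

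Let $u$ be the least positive integer that is not yet a difference, and add $P_n=\{t,t+u\}$. The new positive differences are $u$, $t-a$ and $t+u-a$, where $a$ runs through the old points. For large $t$ they are distinct from each other and from the old differences. Every positive integer eventually becomes a difference. ∎

### The example on $\mathbb Z\times\mathbb T$

Here $U_{(x,\theta)}f(k)=e(k\theta)f(k-x)$ on $\ell^2(\mathbb Z)$. Put $a_n=C_0^{-1}4^{-n}K_n^{1/2-1/(2q)}$. Define $\varphi$ to be zero off $S$, and
$$\varphi(0)=1,\qquad\varphi=4^{-n}\text{ on }P_n,\qquad\varphi=a_nK_n^{-1/2}w_n\text{ on }I_n\cup J_n.$$
On $I_n\cup J_n$ we have $0<\varphi\le4^{-n}K_n^{-1/(2q)}$. So $\varphi$ has support exactly $S$, lies in $\ell^{2q}$, and satisfies $\sum_{k\ne0}\varphi(k)^2\le4/15$.

The transform is
$$\mathcal F(\varphi\otimes\varphi)(x,\theta)=\sum_k\varphi(k)\varphi(k-x)e(-k\theta).$$
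For $x\ne0$ this sum has exactly one nonzero term. For $x=0$ its real part is at least $11/15$. Hence there are integers $k_x$ with
$$\operatorname{Re}\big(e(k_x\theta)\,\mathcal F(\varphi\otimes\varphi)(x,\theta)\big)>0\qquad(x\in\mathbb Z,\ \theta\in\mathbb T).\tag{8}$$
By Theorem A, $\varphi\otimes\varphi$ is $q$-regular, and hence $p$-regular for all $p\ge q$.

Now let $p<q$, and let $T\in M_p(\varphi\otimes\varphi)$ be a band matrix. Any finite linear combination $X$ of translates of $\varphi\otimes\varphi$ has entries
$$X_{kl}=\sum_{x\in\mathbb Z}\varphi(k-x)\varphi(l-x)\hat\mu_x(k-l),\tag{9}$$
with finitely supported measures $\mu_x$ on $\mathbb T$. By uniqueness of differences, the block of $X$ on $(x+I_n)\times(x+J_n)$ is exactly $a_n^2X_n(\mu_x)$.

The sets $I_n-J_n$ are pairwise disjoint. So there is $n_1$ such that the corresponding blocks of $T$ vanish for all $n\ge n_1$ and all $x$. Compression does not increase $\|\cdot\|_p$, so
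$$a_n^2\|X_n(\mu_x)\|_p\le\|X-T\|_p\qquad(n\ge n_1,\ x\in\mathbb Z).$$
Choose $\gamma$ with $1/q-1<\gamma<1/p-1$. Then $K_n^{-\gamma}\le Ca_n^2$, and Proposition 4.1 gives
$$\sup_x|\hat\mu_x(j)|\le C(j)\|X-T\|_p\qquad(j\in\mathbb Z).$$
By (9) and the Cauchy–Schwarz inequality,
$$|X_{kl}|\le C(k-l)\|\varphi\|^2\|X-T\|_p.$$
Letting $X\to T$ in $\mathcal T^p$ gives $T=0$. This proves Part 1.

### The example on $\mathbb R^{2d}$

First let $d=1$, with $U_{(x,\theta)}f(s)=e(\theta s)f(s-x)$. An operator with Schwartz kernel $G$ has transform $\int G(s,s-x)e(-\theta s)\,ds$.

Choose a smooth $\psi\ge0$ supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$. Let $B$ have kernel $\psi(s-t)e^{-\pi s^2}$. With $\varphi$ as above, set
$$A_0=\sum_{k,l}\varphi(k)\varphi(l)\,U_{(k,0)}BU_{(l,0)}^*.$$

To interpret this sum, write $B=\sum c_{ij}u_i\otimes u_j$ in the Hermite basis, with $(c_{ij})$ rapidly decreasing. Then
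$$A_0=\sum c_{ij}\tilde u_i\otimes\tilde u_j,\qquad\tilde u_i=\sum_k\varphi(k)u_i(\cdot-k).$$
Young's inequality gives
$$\|\tilde u_i\|_{\mathrm{Co}_{2q}}\le\|\varphi\|_{\ell^{2q}}\|u_i\|_{\mathrm{Co}_{\min(2q,1)}},$$
and the right side grows at most polynomially in $i$. So $A_0$ belongs to every $\mathcal T^p$, and to $\mathcal W^q$ by (2). The same estimate shows that the sums obtained by truncating $\varphi$ converge to $A_0$ in trace norm. Hence
$$\mathcal FA_0(x,\theta)=e^{-\pi\theta^2}\sum_{n\in\mathbb Z}\psi(x-n)\,\mathcal F(\varphi\otimes\varphi)(n,\theta).$$

We now fill the gaps between these strips. Choose a smooth real function $\kappa$ equal to $k_n$ on $[n-\frac14,n+\frac14]$, with $k_n$ from (8). Let $A_1$ have kernel
$$\tau(s-t)\,e^{-\pi(s-\kappa(s-t))^2},$$
where $\tau\ge0$ is smooth and vanishes exactly on $\mathbb Z+[-\frac18,\frac18]$. Taking $\tau$ to be a sum of bumps with sufficiently small positive coefficients makes this a Schwartz kernel. Then $A_1$ lies in $\mathcal W^q$ and in every $\mathcal T^p$, and
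$$\mathcal FA_1(x,\theta)=\tau(x)e^{-\pi\theta^2}e(-\kappa(x)\theta).$$
Put $A=A_0+A_1$. By (8), $\operatorname{Re}\big(e(\kappa(x)\theta)\mathcal FA(x,\theta)\big)>0$ everywhere. By Theorem A, $A$ is $p$-regular for $p\ge q$.

Let $p<q$, and put $b=\sqrt8\,1_{[0,1/8]}$. Define an isometry $J:\ell^2(\mathbb Z)\to L^2(\mathbb R)$ by $J\delta_k=b(\cdot-k)$. The map $X\mapsto J^*XJ$ is a continuous surjection between the two classes $\mathcal T^p$.

By the choice of $\tau$, this map annihilates every translate of $A_1$. In the $(i,j)$ entry of $J^*\alpha_{(x,\theta)}(A_0)J$, the support of $\psi$ leaves only the terms with $i-k=j-l$. Therefore
$$J^*\alpha_{(x,\theta)}(A)J=\sum_{n\in\mathbb Z}c_n\,\alpha_{(n,\theta)}(\varphi\otimes\varphi),$$
where
$$c_n=\iint e(\theta(s-t))\,e^{-\pi(s+n-x)^2}b(s)b(t)\,ds\,dt.$$
Since $(c_n)\in\ell^p$, we get $J^*M_p(A)J\subset M_p(\varphi\otimes\varphi)\ne\mathcal T^p$. So $A$ is not $p$-regular.

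For $d>1$, tensor $A$ with the projection onto a unit Gaussian $g\in L^2(\mathbb R^{d-1})$, and use $J\delta_k=b(\cdot-k)\otimes g$. The transform acquires a zero-free Gaussian factor, and each compressed translate is multiplied by a scalar. The argument is otherwise unchanged. ∎

## 6. Proof of Theorem C

We use the notation of Proposition 2.1. Since $\widehat L\cong\Xi_0/L$, the group $\Xi$ is second countable if and only if $D$ is countable.

A trace class operator involves only countably many summands $U_y\mathcal H_0$. Its transform therefore vanishes outside countably many cosets of $V\times L$. So a 1-regular operator can exist only if $D$ is countable.

Conversely, let $D=\{y_0,y_1,\dots\}$, finite or infinite. Let $g\in\mathcal H_0$ be a Gaussian, so that $\langle U_vg,g\rangle\ne0$ for all $v\in V$. We will take
$$\varphi=\sum_nr_n\zeta_nU_{y_n}g,\qquad r_n>0,\quad|\zeta_n|=1.$$

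For $y\in\Xi_0$, call $(n,k)$ a *$y$-pair* if $y+y_n-y_k\in L$. In that case $U_{y_k}^*U_yU_{y_n}$ acts on $\mathcal H_0$ as a unimodular scalar $\omega_{kn}(y)$. Thus
$$\langle U_vU_y\varphi,\varphi\rangle=\langle U_vg,g\rangle\sum_{y\text{-pairs }(n,k)}\omega_{kn}(y)\,r_nr_k\,\zeta_n\bar\zeta_k.\tag{10}$$
Each index occurs exactly once as the first entry of a $y$-pair and exactly once as the second. So at most two $y$-pairs have a given maximum.

*The phases.* Suppose that $n<k$ and that both $(n,k)$ and $(k,n)$ are $y$-pairs. Then $2(y_n-y_k)\in L$, and $y$ lies in one fixed coset of $L$. Replacing $y$ by $y+l$ multiplies $\omega_{kn}(y)/\omega_{nk}(y)$ by $\sigma(l,y_n-y_k)=\pm1$. So this ratio takes at most two values.

We can therefore choose the $\zeta_k$ inductively, avoiding finitely many values at each step, together with numbers $\delta_k\in(0,1]$, so that
$$|\omega_{kn}(y)\zeta_n\bar\zeta_k+\omega_{nk}(y)\zeta_k\bar\zeta_n|\ge\delta_k$$
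for all such $n<k$ and $y$.

*The moduli.* Put $r_0=1$ and $r_{k+1}=\delta_kr_k^2/8$. Then $r_k\le8^{-k}$, so $\varphi$ belongs to every $\mathrm{Co}_r$.

Fix $y$, and let $k$ be the least maximum of a $y$-pair. The terms of the sum in (10) with maximum $k$ add up to a number of modulus at least $\delta_kr_k^2$. Indeed, there are three cases.

* There is one term. Its modulus is at least $r_k^2$.
* There are two terms $(n,k)$ and $(k,n')$ with $n,n'<k$ and $n\ne n'$. Their sum has modulus at least $r_k|r_n-r_{n'}|\ge r_k^2$.
* There are two terms $(n,k)$ and $(k,n)$ with $n<k$. Their sum has modulus at least $\delta_kr_nr_k$.

All remaining terms contribute at most
$$2\sum_{j>k}r_j\le4r_{k+1}=\delta_kr_k^2/2.$$
So (10) never vanishes. Theorem A gives the remaining assertions, using that $\mathcal T^1$ is dense in $\mathcal T^p$ for $p>1$. ∎
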